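\RequirePackage{fix-cm}
\documentclass[twocolumn]{svjour3}
\usepackage{amsmath,amssymb,bm}
\usepackage{microtype}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\br}{\bm r}
\newcommand{\bk}{\bm k}
\newcommand{\bb}{\bm b}
\newcommand{\bG}{\bm G}
\newcommand{\bF}{\bm F}
\newcommand{\bK}{\bm K}
\newcommand{\nh}{\hat{\bm n}}
\begin{document}

\title{Dense lattices of radiofrequency ion microtraps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Reaching the slowest possible decay of confinement with ion height}
\maketitle

\begin{abstract}
Ions in a microtrap array should be close to each other and far from the electrodes, but their confinement falls as $\exp(-Qh)$ with the ion--electrode distance $h$. Here, we determine the smallest possible $Q$ for every two-dimensional Bravais lattice, both between two chips and above a single chip, and construct layouts that attain it with one radiofrequency source. For square and triangular lattices, this $Q$ is half the lowest value open to electrodes that share the period of the ion lattice, the class that contains the published optimal designs. A pair of offset checkerboards gives more than 3 times the mean secular frequency of any such design when $h$ equals the ion spacing, and more than 70 times at twice that distance. At large $h$ it reaches 78\% (square) and 71\% (triangular) of a bound that holds for all electrode structures.
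\keywords{ion traps \and microtrap arrays \and surface-electrode trap \and bi-layer trap \and motional heating \and electrode design \and scalable}
\end{abstract}

\section{Introduction: Separating spacing from height}

An array of ions held in individual traps is one of the oldest proposals for a scalable quantum processor \cite{Cirac}. The surface-electrode trap \cite{Chiaverini} made it possible to build such arrays by lithography. Ions have since been loaded into lattices on a chip \cite{Sterling}, and coupled between wells in two dimensions \cite{Mielenz,Hakelberg,Valentini}.

In their review of technologies for dense arrays, Eltony et al.~\cite{Eltony} single out two obstacles: multi-dimensional radiofrequency (RF) potentials are hard to create on small scales, and ions near a surface heat quickly. The two are linked. The Coulomb coupling between neighbors grows as $s^{-3}$ when their spacing $s$ is reduced, while heating from short-range surface noise grows as $h^{-4}$ when the ion--electrode distance $h$ is reduced \cite{Turchette}. A large ratio $h/s$ is therefore wanted. However, a voltage pattern of wavenumber $k$ reaches the ions attenuated by $\ee^{-kh}$. This difficulty is part of the motivation given in Ref.~\cite{Eltony} for turning to optical lattices. Our aim is to find how much of it can be removed within the RF trap itself.

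The best general designs we know of come from linear programming. Schmied et al.~\cite{Schmied} found the surface electrodes that maximize the curvature for a prescribed unit cell and prescribed curvature tensors, and later added a cover plane \cite{Schmied2}. Krauth et al.~\cite{Krauth} patterned two facing planes, which reduced the spacing by a further factor of 2 to 3. The lattice optima reported in Refs.~\cite{Schmied,Krauth} use electrodes with the period of the ion lattice. We call such traps \emph{lattice-periodic}.

Only the square of the RF field enters the pseudopotential, so the field need not have this period. Its sign and its principal axes may change from site to site. The linear programs can accommodate such changes if they are specified in advance, but do not say which to choose. The closest precedent is a remark by Krauth et al.\ that the spurious traps of their square array approach the intended ones at large $h/s$, and could be used. That reading of their design has $Q=\sqrt2\pi/s$, where $s$ is now the reduced spacing. Ravi et al.~\cite{Ravi} used symmetry to obtain a three-dimensional lattice of traps, with electrodes running between the ions.

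In this text, we find the optimal $Q$ over all electrode patterns, periodic or not (see Table~\ref{tab:Q}). We begin by turning the requirement of a field null at every site into a condition on Fourier components. We then treat ions between two chips, and finally ions above one. In each geometry, a layout is followed by a matching bound. All results are analytical, and the quoted numbers come from evaluating the formulas given.

\begin{table}
\caption{Decay rate $Q$ of the weakest secular frequency, $\propto\ee^{-Qh}$, at fixed drive and spacing $s$. The lattice-periodic entries are lower bounds on $Q$. The optimal entries are exact.}
\label{tab:Q}
\begin{tabular}{lcc}
\hline\noalign{\smallskip}
 & Square & Triangular\\
\noalign{\smallskip}\hline\noalign{\smallskip}
Two chips, lattice-periodic & $2\pi/s$ & $4\pi/(\sqrt3 s)$\\
Two chips, optimal & $\pi/s$ & $2\pi/(\sqrt3 s)$\\
\noalign{\smallskip}
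One chip, lattice-periodic & $2\sqrt2\pi/s$ & $4\pi/s$\\
One chip, optimal & $\sqrt2\pi/s$ & $2\pi/s$\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

\section{Describing a lattice of RF nulls}

The ions occupy a Bravais lattice $\Lambda$ in the plane $z=0$, with nearest-neighbor spacing $s$. The RF potential is $\phi(\br,z)\cos\Omega t$, where $\br=(x,y)$. Electrodes carry amplitudes between $0$ and $U$. After subtracting $U/2$, the maximum principle gives $|\phi|\le U/2$.

In a \emph{two-sided} trap, $\phi$ is harmonic in the empty slab $|z|<h$. In a \emph{one-sided} trap, it is harmonic in the half-space $z>-h$. Our upper bounds assume nothing else about the electrodes, which may be three-dimensional. Our layouts use gapless planar electrodes, as in Refs.~\cite{Schmied,Krauth}.

To avoid excess micromotion, we require $\nabla\phi=0$ at every site. Let $H$ be the Hessian of $\phi$ at a site. In the pseudopotential approximation, an eigenvalue $\lambda_i$ of $H$ gives an ion of charge $e$ and mass $M$ the secular frequency $e|\lambda_i|/(\sqrt2M\Omega)$. We measure an array by
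\begin{equation}
\lambda=\inf_{\rm sites}\min_i|\lambda_i|,\qquad
\kappa=\frac{h^2}{U}\inf_{\rm sites}|\det H|^{1/3}.
\end{equation}
The first sets the weakest frequency. The second is the dimensionless curvature of Refs.~\cite{Schmied,Krauth}, and sets the geometric mean frequency. Throughout, $h\ge s$ in estimates involving the positive constants $c$ and $C$, which depend only on $\Lambda$. Asymptotic statements refer to $h\to\infty$ at fixed $\Lambda$.

\subsection{The reciprocal lattice}

Choose a reduced basis of the reciprocal lattice $\Lambda^*$:
\begin{equation}
|\bb_1|\le|\bb_2|,\qquad 0\le2\bb_1\cdot\bb_2\le|\bb_1|^2 .
\end{equation}
Let $\bm a_1,\bm a_2$ be the dual basis of $\Lambda$, with $\bm a_i\cdot\bb_j=2\pi\delta_{ij}$. Let $\gamma$ be the angle between $\bb_1$ and $\bb_2$, and let $\nh$ be an in-plane unit vector perpendicular to $\bb_1$. A \emph{row} is a line parallel to $\bb_1$.

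\begin{lemma}\label{lem:basis}
A vector of $\Lambda^*$ that is not a multiple of $\bb_1$ has length at least $|\bb_2|$. Unless it is $\pm\bb_2$ or $\pm(\bb_2-\bb_1)$, it has length at least $|\bb_1+\bb_2|$.
\end{lemma}

\begin{proof}
Consider $m\bb_1+n\bb_2$ with $n\ge1$. For $n=1$, its squared length exceeds $|\bb_2|^2$ by $m^2|\bb_1|^2+2m\,\bb_1\cdot\bb_2$. This is nonnegative, and is at least $|\bb_1|^2+2\bb_1\cdot\bb_2$ unless $m=0$ or $-1$. For $n\ge2$, the squared length is at least $4|\bb_2|^2\sin^2\gamma\ge3|\bb_2|^2\ge|\bb_1+\bb_2|^2$. \qed
\end{proof}

We also use, for fixed $\rho$ and uniformly in $\bm q$,
\begin{equation}\label{eq:tail}
\sum_{\bk\in\bm q+\Lambda^*,\ |\bk|\ge\rho}|\bk|^4\ee^{-2|\bk|h}=O(\ee^{-2\rho h}).
\end{equation}
This follows from $\ee^{-2|\bk|h}\le\ee^{-2\rho(h-s)}\ee^{-2|\bk|s}$. The same holds for other nonnegative powers of $|\bk|$.

\subsection{From plane waves to arbitrary electrodes}

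The potential is determined by its boundary values $V(\br)$. In a one-sided trap, $V=\phi(\br,-h)$. In a two-sided trap, we write $V_\pm=\phi(\br,\pm h)$ and take $V=(V_e,V_o)$, with $V_{e,o}=(V_+\pm V_-)/2$. This is the usual separation into parts even and odd in $z$, recently applied by Wesenberg to networks of null lines \cite{Wesenberg}. In both cases $|V|\le U/2$.

Boundary values $V\ee^{i\bk\cdot\br}$ with constant amplitude $V$ produce a gradient $\bF\ee^{i\bk\cdot\br}$ in the ion plane. With $k=|\bk|$,
\begin{align}
\bF&=(i\bk,\,-k)\,\ee^{-kh}V &&\text{(one-sided)},\label{eq:F1}\\
\bF&=\Big(\frac{i\bk V_e}{\cosh kh},\,\frac{kV_o}{\sinh kh}\Big)&&\text{(two-sided)}.\label{eq:F2}
\end{align}
The first two columns of the Hessian form a $3\times2$ matrix $N$, whose amplitude is $i\bF\bk\T$.

Waves whose wavevectors differ by an element of $\Lambda^*$ look alike at the sites, so only they can cancel each other there. The next lemma makes this precise for patterns with no periodicity. Grouping aliased frequencies in this way is standard in sampling theory \cite{Papoulis}. We write $\langle\cdot\rangle$ for the upper limit of the average over the sites in a growing disk.

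\begin{lemma}\label{lem:avg}
Let $\|\cdot\|$ be a Euclidean seminorm on $3\times2$ matrices. For each $\bm q$, list the points of $\bm q+\Lambda^*$ as $\bk_j$. Suppose there are $B$ and $B'$, independent of $\bm q$, such that all square-summable amplitudes $V_j$ obey
\begin{equation}\label{eq:hyp}
\Big\|\sum_j\bF_j\bk_j\T\Big\|\le B\Big(\sum_j|V_j|^2\Big)^{1/2}+B'\Big|\sum_j\bF_j\Big| .
\end{equation}
Then every trap with nulls on $\Lambda$ has $\langle\|N\|^2\rangle\le B^2U^2/4$.
\end{lemma}

\begin{proof}
Set $V$ to zero outside a disk of radius $L$, and mark the resulting quantities with a subscript $L$. The kernels that give $\nabla\phi$ and $N$ from $V$ are $O((1+|\br|)^{-3})$, and their transforms decay exponentially, so Poisson summation applies. The Fourier series of the site values of $N_L$ and $\nabla\phi_L$ are then $i\mathcal A^{-1}\sum_j\bF_j\bk_j\T$ and $\mathcal A^{-1}\sum_j\bF_j$. Here $\mathcal A$ is the cell area of $\Lambda$, and $V_j$ is the Fourier transform of $V_L$ at $\bk_j$. Taking the $L^2$ norm of Eq.~\eqref{eq:hyp} over the Brillouin zone gives
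\begin{multline}\label{eq:pars}
\Big(\sum_\Lambda\|N_L\|^2\Big)^{1/2}\le B\,\frac U2\Big(\frac{\pi L^2}{\mathcal A}\Big)^{1/2}\\
+B'\Big(\sum_\Lambda|\nabla\phi_L|^2\Big)^{1/2}.
\end{multline}
Consider a site at distance $\rho$ from the edge of the disk. Inside the disk, $\nabla\phi=0$, so both $\nabla\phi_L$ and $N_L-N$ come from the removed part of $V$ and are $O(1/(1+\rho))$. Outside, $\nabla\phi_L=O(\min\{1/(1+\rho),L^2/\rho^3\})$. The corresponding sums of squares are $O(L)$. The disk holds $(1+o(1))\pi L^2/\mathcal A$ sites, so dividing Eq.~\eqref{eq:pars} by $(\pi L^2/\mathcal A)^{1/2}$ and letting $L\to\infty$ proves the claim. \qed
\end{proof}

\section{Ions between two chips}

A point of inversion symmetry is automatically a field null. A structure with period lattice $2\Lambda$ and one inversion center has four such centers per cell, and they form a copy of $\Lambda$. This suggests using electrodes twice as coarse as the ion lattice, with an ion at every center. The difficulty is to make all four kinds of site confine in three dimensions, and with equal frequencies so that neighbors are resonant.

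In this section, we show that two offset checkerboards achieve this, and that no other structure has a smaller decay rate.

\subsection{Offset checkerboards}

Let $u=\bb_1\cdot\br/2$ and $v=\bb_2\cdot\br/2$, so that the sites are the points with $u,v\in\pi\mathbb Z$. Take
\begin{equation}\label{eq:checker}
V_\pm=\frac U2\,\sgn(\cos v\pm\sin u).
\end{equation}
For a square lattice, each chip is a checkerboard of RF and ground squares with side $\sqrt2s$, turned by $45^\circ$ from the lattice axes. One chip is displaced from the other by $s$ along $x$. The pattern does not depend on $h$.

\begin{theorem}\label{th:checker}
For every $\Lambda$ and $h$, the layout \eqref{eq:checker} has a null at every site, and all sites have the same secular frequencies. For large $h$,
\begin{equation}\label{eq:low2}
\lambda\ge cU\ee^{-|\bb_2|h/2}.
\end{equation}
If $|\bb_1|=|\bb_2|=2k$, then
\begin{equation}\label{eq:kap}
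\kappa=\frac{4\sin^{2/3}\gamma}{\pi^2}\,\frac{(kh)^2}{\sinh kh}\,(1+o(1)).
\end{equation}
\end{theorem}

\begin{proof}
For any site $\bm a$, we have $V_+(2\bm a-\br)=V_-(\br)$. Thus $\phi$ is even under inversion through $(\bm a,0)$, and its gradient vanishes there. Translation by $\bm a_1$ followed by $z\to-z$ preserves $\phi$, and translation by $\bm a_1+\bm a_2$ reverses its sign. These two operations connect all sites, so the $|\lambda_i|$ agree everywhere.

Since $\cos u'+\cos v=2\cos\frac{u'+v}2\cos\frac{u'-v}2$, multiplying two square-wave series gives
\begin{equation*}
\sgn(\cos u'+\cos v)=\frac4{\pi^2}\sum_{m+n\ \rm odd}\frac{(-1)^{m+1}}{m^2-n^2}\,\ee^{i(mu'+nv)} .
\end{equation*}
Put $u'=u-\pi/2$. Terms with even $m$ make up $V_e$, and terms with odd $m$ make up $V_o$. At the origin,
\begin{equation}\label{eq:block}
H=\begin{pmatrix}A&\bm d\\ \bm d\T&-\tr A\end{pmatrix},
\end{equation}
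where, with $\bK=(m\bb_1+n\bb_2)/2$ and $K=|\bK|$,
\begin{align}
A&=-\frac{2U}{\pi^2}\sum_{\substack{m\ \rm even\\ n\ \rm odd}}\frac{(-1)^{m/2}}{n^2-m^2}\,\frac{\bK\bK\T}{\cosh Kh},\label{eq:A}\\
\bm d&=\frac{2U}{\pi^2}\sum_{\substack{m\ \rm odd\\ n\ \rm even}}\frac{(-1)^{(m-1)/2}}{m^2-n^2}\,\frac{K\bK}{\sinh Kh}.\label{eq:d}
\end{align}
By Lemma~\ref{lem:basis}, the strictly shortest vectors in these sums are $\pm\bb_2/2$ and $\pm\bb_1/2$, respectively. Hence $A=-\alpha\,\hat{\bb}_2\hat{\bb}_2\T+o(\alpha)$ and $\bm d=\beta\,\hat{\bb}_1+o(\beta)$, where hats denote unit vectors and
\begin{equation*}
\alpha=\frac{U|\bb_2|^2}{\pi^2\cosh(|\bb_2|h/2)},\quad
\beta=\frac{U|\bb_1|^2}{\pi^2\sinh(|\bb_1|h/2)} .
\end{equation*}
Because $\alpha=O(\beta)$,
\begin{align*}
\det H&=-\tr A\,\det A-\bm d\T\operatorname{adj}(A)\,\bm d\\
&=\alpha\beta^2\sin^2\gamma\,(1+o(1)),
\end{align*}
which gives Eq.~\eqref{eq:kap}. The two largest $|\lambda_i|$ are $O(\beta)$, so the smallest is at least $c\alpha$. \qed
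\end{proof}

For the square lattice, the eigenvalues approach $\alpha$ times $-1$ and $(1\pm\sqrt5)/2$, so the three vibrational bands are well separated. The first mode points along $y$ at every site. The other two are tilted in the $xz$ plane, in alternating senses.

The nulls tolerate some fabrication errors. Gaps and finite electrode thickness leave them exact as long as the chips remain inversion images of each other. Sliding one chip by $\bm\delta$ moves all the inversion centers by $\bm\delta/2$. The nulls then still form a copy of $\Lambda$, although the site frequencies may split.

\subsection{A limit for all electrode structures}

It is natural to ask whether a larger cell, an aperiodic pattern or a three-dimensional structure could do better. The following bound shows that only a constant factor remains to be gained. Define $w(k)=k^2/\sinh^2kh$, so that $|\bF|^2\le w(k)|V|^2$ by Eq.~\eqref{eq:F2}.

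\begin{theorem}\label{th:slab}
Every two-sided trap with nulls on $\Lambda$ obeys, for all $h>0$,
\begin{equation}\label{eq:all}
\lambda^2\le\frac{U^2}8\sum_{\bG\in\Lambda^*}(\bG\cdot\nh)^2\,w(|\bG|/2).
\end{equation}
In particular, $\lambda\le CU\ee^{-|\bb_2|h/2}$. With $k=|\bb_1|/2$, it also obeys
\begin{equation}\label{eq:kapall}
\kappa\le54^{-1/6}\,\frac{(kh)^2}{\sinh kh}\,(1+o(1)),
\end{equation}
where the $o(1)$ term does not depend on the electrodes.
\end{theorem}

\begin{proof}
Use the seminorm $|N\nh|$, which equals $|H\nh|\ge\lambda$ at each site. Write $w_j=w(|\bk_j|)$ and $W=\sum_jw_j$. Let $p=W^{-1}\sum_jw_j\,\bk_j\cdot\nh$, which is continuous and periodic in $\bm q$ and hence bounded. Then
\begin{equation}\label{eq:shift}
\sum_j(\bk_j\cdot\nh)\bF_j=p\sum_j\bF_j+\sum_j(\bk_j\cdot\nh-p)\bF_j .
\end{equation}
By the Cauchy--Schwarz inequality, the last sum has norm at most $(S\sum_j|V_j|^2)^{1/2}$, where
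\begin{align*}
S&=\sum_jw_j(\bk_j\cdot\nh-p)^2\\
&=\frac1{2W}\sum_{i,j}w_iw_j\big((\bk_i-\bk_j)\cdot\nh\big)^2 .
\end{align*}
The function $w$ is decreasing. It is also log-concave, since $(\ln(x/\sinh x))''=\sinh^{-2}x-x^{-2}<0$. For $\bk_i-\bk_j=\bG$, it follows that
\begin{equation}\label{eq:lc}
\sqrt{w_iw_j}\le w\big(\tfrac12(|\bk_i|+|\bk_j|)\big)\le w(|\bG|/2).
\end{equation}
At fixed $\bG$, the sum of $\sqrt{w_iw_j}$ over such pairs is at most $W$. Therefore $S\le\frac12\sum_{\bG}(\bG\cdot\nh)^2w(|\bG|/2)$, and Lemma~\ref{lem:avg} gives Eq.~\eqref{eq:all}. Multiples of $\bb_1$ do not contribute to the sum, so Lemma~\ref{lem:basis} and Eq.~\eqref{eq:tail} give the exponential bound.

For $\kappa$, split $N$ into an upper block $A$ and a last row $\bm d\T$, and use
\begin{equation*}
\|N\|^2=\|A\|_F^2+|\tr A|^2+2|\bm d|^2 .
\end{equation*}
By Eq.~\eqref{eq:block}, this is the squared Frobenius norm $\|H\|_F^2$ at each site. For a rank-one matrix,
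\begin{equation}\label{eq:rank}
\|\bF\bm\xi\T\|^2\le2|\bF|^2|\bm\xi|^2 .
\end{equation}
Order the $\bk_j$ by length, and subtract the vector $\bm p=(w_1\bk_1+w_2\bk_2)/(w_1+w_2)$ as in Eq.~\eqref{eq:shift}. Then Eq.~\eqref{eq:hyp} holds with $B^2=2\sup_{\bm q}\sum_jw_j|\bk_j-\bm p|^2$. With $\bG=\bk_1-\bk_2$, the first two terms of this sum total
\begin{equation*}
\frac{w_1w_2|\bG|^2}{w_1+w_2}\le\tfrac12|\bG|^2w(|\bG|/2)\le2k^2w(k).
\end{equation*}
Here we used Eq.~\eqref{eq:lc}, then $|\bG|\ge2k$ and the fact that $x^4/\sinh^2x$ decreases for $x\ge2$.

Among three points in a disk of radius $\rho$, two are within $\sqrt3\rho$ of each other. Hence $|\bk_j|\ge2k/\sqrt3$ for $j\ge3$. These terms also have $|\bk_j-\bm p|\le2|\bk_j|$, so they total $O(\ee^{-4kh/\sqrt3})=o(w(k))$. Lemma~\ref{lem:avg} now gives $\langle\|H\|_F^2\rangle\le U^2k^2w(k)(1+o(1))$. Finally, a real symmetric traceless $3\times3$ matrix satisfies
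\begin{equation}\label{eq:disc}
54(\det H)^2\le\|H\|_F^6,
\end{equation}
because its characteristic polynomial has nonnegative discriminant. This proves Eq.~\eqref{eq:kapall}. \qed
\end{proof}

Together, Theorems~\ref{th:checker} and \ref{th:slab} fix the optimal two-sided rate at $Q=|\bb_2|/2$. The ratio of Eq.~\eqref{eq:kap} to Eq.~\eqref{eq:kapall} tends to 0.788 for the square lattice and 0.716 for the triangular lattice.

\subsection{Comparison with lattice-periodic electrodes}

Rather than compare with particular optimized patterns, we bound the whole lattice-periodic class. This covers every choice of curvature tensor, as well as cover planes at least $h$ from the ions.

\begin{theorem}\label{th:per}
A lattice-periodic two-sided trap has $\lambda\le CU\ee^{-|\bb_2|h}$ and, for all $h>0$,
\begin{equation}\label{eq:per}
\kappa\le54^{-1/6}\Bigg[\frac12\sum_{\bG\in\Lambda^*\setminus\{0\}}\frac{(|\bG|h)^4}{\sinh^2|\bG|h}\Bigg]^{1/2}.
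\end{equation}
\end{theorem}

\begin{proof}
At a site, $N=i\sum_{\bG}\bF_{\bG}\bG\T$, and the Fourier coefficients obey $\sum_{\bG}|V_{\bG}|^2\le U^2/4$. The Cauchy--Schwarz inequality gives $|H\nh|^2\le\frac14U^2\sum_{\bG}(\bG\cdot\nh)^2w(|\bG|)$, and the first claim follows from Lemma~\ref{lem:basis}. With Eq.~\eqref{eq:rank}, it also gives $\|H\|_F^2\le\frac12U^2\sum_{\bG}|\bG|^2w(|\bG|)$. Now apply Eq.~\eqref{eq:disc}. \qed
\end{proof}

The checkerboards thus halve the decay rate for every Bravais lattice. Table~\ref{tab:kappa} shows that the advantage is already substantial at moderate heights. The series \eqref{eq:A} and \eqref{eq:d} converge quickly there. For the square lattice at $h=s$, for example, they give $H_{xx}=-0.019$, $H_{yy}=-0.350$, $H_{zz}=0.369$ and $H_{xz}=0.335$, in units of $U/s^2$.

\begin{table}
\caption{Dimensionless curvature $\kappa$ of the offset checkerboards, from Eqs.~\eqref{eq:A} and \eqref{eq:d}, and the upper bound \eqref{eq:per} for all lattice-periodic traps, rounded up.}
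\label{tab:kappa}
\begin{tabular}{lccc}
\hline\noalign{\smallskip}
$h/s$ & 1 & 1.5 & 2\\
\noalign{\smallskip}\hline\noalign{\smallskip}
Square, checkerboards & 0.347 & 0.162 & 0.0598\\
Square, periodic bound & 0.109 & 0.0105 & 0.00081\\
\noalign{\smallskip}
Triangular, checkerboards & 0.261 & 0.0948 & 0.0274\\
Triangular, periodic bound & 0.067 & 0.0040 & 0.00019\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

Krauth et al.~\cite{Krauth} use $\kappa=0.1$ as a benchmark. Across four lattices, they reach it at $h/s$ between 0.85 and 1.25 with two chips, and between 0.3 and 0.5 with one. The checkerboards reach it at $h/s=1.75$ (square) and $1.47$ (triangular), while Eq.~\eqref{eq:per} is below 0.1 beyond $h/s=1.02$ and $0.93$, respectively. At equal height, drive and mean frequency, the square array is therefore at least 2.9 times denser than any lattice-periodic square array. Its Coulomb coupling scale $s^{-3}$ is at least 5 times larger. Honeycomb and kagome arrays are obtained, at the same spacing, by leaving sites of the triangular array empty.

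Alternatively, the gain can be spent on height. Take the parameters of Ref.~\cite{Krauth}: $^9$Be$^+$, $s=30~\mu$m, $U=100$~V, $\Omega=2\pi\times50$~MHz and a mean secular frequency of 5~MHz. The square checkerboards allow $h=62~\mu$m, whereas Eq.~\eqref{eq:per} requires $h<41~\mu$m. Under an $h^{-4}$ law, the field noise is more than five times lower.

Like other dense arrays, these traps are shallow. To leading order in the square lattice, $\phi$ is proportional to $\cos v\cosh kz+\sin u\sinh kz$, so
\begin{multline*}
\frac{k^2}{\alpha^2}|\nabla\phi|^2=2\sinh^2kz+\sin^2u+\sin^2v\\
+\sinh2kz\,\sin u\cos v .
\end{multline*}
Consider the box $|u|,|v|\le\pi/2$, $\sinh^2kz\le1/2$. This expression is at least $1/4$ on its top and bottom, at least $2-\sqrt3$ on its $u$ faces, and at least 1 on its $v$ faces. The leading-order depth is thus at least $M\omega_y^2s^2/(8\pi^2)$, where $\omega_y$ is the frequency of the $y$ mode. This is about 1~meV in the example, which calls for a cold source of ions such as the magneto-optical trap reviewed in Ref.~\cite{Eltony}.

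\section{Ions above a single chip}

A single chip is easier to align and to illuminate, but it has no inversion centers. The vertical field must instead be canceled between waves with different decay lengths. Since there are three field components to cancel, four waves are generally needed. This leads to the radius
\begin{equation}
R=\tfrac12|\bb_1+\bb_2|
\end{equation}
of the smallest disk that holds a reduced cell of $\Lambda^*$.

\begin{theorem}\label{th:one}
Every one-sided trap with nulls on $\Lambda$ has $\lambda\le CU\ee^{-Rh}$. For large $h$, there is a pattern with $V=\pm U/2$ and nulls on $\Lambda$ for which
\begin{equation*}
\lambda\ge
\begin{cases}
cU\ee^{-Rh}, & \bb_1\cdot\bb_2>0,\\
cU(s/h)^4\ee^{-Rh}, & \bb_1\cdot\bb_2=0 .
\end{cases}
\end{equation*}
For square and triangular lattices, every lattice-periodic one-sided trap has $\lambda\le CU\ee^{-2Rh}$.
\end{theorem}

Because $R\le\sqrt3|\bb_2|/2$, one chip eventually outperforms even the lattice-periodic traps with two. In this section, we prove the theorem by giving the two layouts and then the two bounds.

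\subsection{Notched stripes}

Suppose that $\bb_1\cdot\bb_2>0$, as for the triangular lattice. Let $\bk_\pm=(\bb_2\pm\bb_1)/2$, with lengths $k_+=R$ and $k_-<k_+$. Put $\eta=\bk_+\cdot\br$ and $\xi=\bk_-\cdot\br$. For a parameter $t\in(0,\pi/2)$, take
\begin{equation}\label{eq:stripes}
V=\frac U2\times
\begin{cases}
\sgn\cos\eta, & |\cos\eta|>\sin t,\\
-\sgn\cos\xi, & \text{otherwise}.
\end{cases}
\end{equation}
These are alternating RF and ground stripes with notched edges. Each stripe is connected, so no vias are needed inside the array.

Translation by $\bm a_1$ or $\bm a_2$ reverses the sign of $V$, so all sites are equivalent. Since $V(-\br)=V(\br)$, the horizontal field vanishes at the origin. It remains to choose $t$ so that the vertical field does too.

The first line of Eq.~\eqref{eq:stripes} contributes $(2U/\pi)\cos t\cos\eta$, plus odd harmonics of $\eta$ with amplitudes $O(U)$. The second contributes $-(4Ut/\pi^2)\cos\xi$, plus waves $m\bk_-+n\bk_+$ with $m$ odd, $n$ even and amplitudes $O(Ut)$. These wavevectors are halves of reciprocal vectors with two odd coordinates. By Lemma~\ref{lem:basis}, all but $\pm\bk_-$ have length at least $k_+$. At the origin, and uniformly for $t\le1$,
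\begin{multline*}
\partial_z\phi=\frac{4Ut}{\pi^2}k_-\ee^{-k_-h}(1+o(1))\\
-\frac{2U}\pi k_+\ee^{-k_+h}\cos t\,(1+o(1)).
\end{multline*}
By the intermediate value theorem, there is an exact null at
\begin{equation}
t=\frac{\pi k_+}{2k_-}\,\ee^{-(k_+-k_-)h}(1+o(1)).
\end{equation}
With $E_0=(2U/\pi)k_+\ee^{-k_+h}$, the Hessian there is
\begin{equation*}
\frac H{E_0}=\begin{pmatrix}\dfrac{\bk_-\bk_-\T}{k_-}-\dfrac{\bk_+\bk_+\T}{k_+}&0\\[2mm]0&k_+-k_-\end{pmatrix}+o(1).
\end{equation*}
The limiting matrix is invertible, because $\bk_+$ and $\bk_-$ are independent and have different lengths. Hence $\lambda\ge cU\ee^{-Rh}$.

For the triangular lattice, $\bk_+\perp\bk_-$, and
\begin{equation}\label{eq:tri}
\lambda=8\pi\Big(1-\frac1{\sqrt3}\Big)\frac U{s^2}\,\ee^{-2\pi h/s}(1+o(1)).
\end{equation}
The stripes have width $s/2$. At $h=s$, the leading-order formulas give $\lambda\approx0.020\,U/s^2$, with edges displaced by $\pm t/k_+\approx\pm0.03s$. For $s=30~\mu$m this is about $1~\mu$m, well within the resolution of the CMOS process described in Ref.~\cite{Eltony}.

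\subsection{Rectangular lattices}

If $\bb_1\perp\bb_2$, then $k_+=k_-$, and the stripes lose their vertical confinement. A slow modulation restores it. Take $x$ along $\bb_1$, and write $\mu=|\bb_1|/2$, $\nu=|\bb_2|/2$ and $J=\lceil Rh\rceil$. In the ion plane, prescribe
\begin{gather*}
f=\sin\mu x\,\sin\nu y\,(3+\cos X+\cos Y),\\
X=(\mu x+\pi/2)/J,\qquad Y=(\nu y+\pi/2)/J .
\end{gather*}
Continue each plane wave of $f$ to a harmonic function that decays with $z$. Each of the three terms keeps a factor $\sin\mu x$ or $\sin\nu y$ at all heights. At the sites, the gradient and the diagonal of the Hessian therefore vanish, and $|H_{xy}|\ge\mu\nu$.

Only the term in $\cos X$ contributes to $H_{yz}$. It consists of waves with lengths $R_\pm=[\mu^2(1\pm1/J)^2+\nu^2]^{1/2}$, and gives
\begin{equation*}
|H_{yz}|=\tfrac12\nu(R_+-R_-)|\sin X|\ge c/J^2 .
\end{equation*}
Here we used $|\sin X|\ge\sin(\pi/2J)\ge1/J$ at the sites. The same estimate holds for $H_{xz}$. Thus $|\det H|=2|H_{xy}H_{yz}H_{xz}|\ge c/J^4$. All entries are bounded, so the smallest $|\lambda_i|$ is at least $c/J^4$.

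No wavenumber exceeds $R(1+1/J)$, so the potential at $z=-h$ is at most $5\ee^{Rh+1}$ in magnitude. Rescaling to $|V|\le U/2$ gives the bound claimed in Theorem~\ref{th:one}.

To obtain two voltage levels, we use Lyapunov's convexity theorem \cite{Lyapunov} in the following form. Given finitely many integrable functions on a planar cell and a measurable $V$ with $|V|\le U/2$, some $V'$ with values $\pm U/2$ has the same integral against each of them. Our pattern is periodic, and the gradients and Hessians at its finitely many inequivalent sites are integrals of this kind. A two-level pattern therefore reproduces them exactly.

\subsection{A limit for all surface traps}

We apply Lemma~\ref{lem:avg} with the seminorm $|N\nh|$. Call a wave \emph{near} if $|\bk_j|<R$, and \emph{far} otherwise. Put $\bF_{\rm tot}=\sum_j\bF_j$ and $\Sigma=\sum_{\rm far}|\bF_j|$.

If all near waves lie in one row, let $p$ be their common value of $\bk_j\cdot\nh$, or zero if there are none. They then drop out of the last sum in Eq.~\eqref{eq:shift}.

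Otherwise, near waves in different rows differ by less than $|\bb_1+\bb_2|$. By Lemma~\ref{lem:basis}, they differ by $\pm\bb_2$ or $\pm(\bb_2-\bb_1)$, so they occupy just two adjacent rows. Rows containing $a$ and $a'$ waves give at least $a+a'-1$ distinct differences from one row to the other, so $a+a'\le3$. Let $\bk_3$ be alone in its row. Let $\bk_1,\bk_2$ be the waves in the other row, with $\bk_2=\bk_1$ if there is only one, and take $p=\bk_1\cdot\nh$.

For $j=1,2$, the distance $|\bk_3-\bk_j|\ge|\bb_2|\ge R$ exceeds both $|\bk_3|$ and $|\bk_j|$. These vectors are therefore nonzero, and $\bk_3$ makes an angle of more than $60^\circ$ with $\bk_j$. Let $\theta_j$ be the polar angles, and set $\bar\theta=(\theta_1+\theta_2)/2$. Define
\begin{equation*}
\ell(\bF)=-i(F_x\cos\bar\theta+F_y\sin\bar\theta)+F_z\cos\frac{\theta_1-\theta_2}2 ,
\end{equation*}
so that $|\ell(\bF)|\le\sqrt2|\bF|$. For a wave of the form \eqref{eq:F1} with polar angle $\theta$,
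\begin{equation*}
|\ell(\bF)|=\sqrt2\,|\bF|\,\Big|\sin\frac{\theta-\theta_1}2\,\sin\frac{\theta-\theta_2}2\Big| .
\end{equation*}
Thus $\ell$ annihilates $\bF_1$ and $\bF_2$, while $|\ell(\bF_3)|\ge\sqrt2|\bF_3|/4$. Applying $\ell$ to $\bF_{\rm tot}$ gives
\begin{equation*}
|\bF_3|\le4\,(|\bF_{\rm tot}|+\Sigma).
\end{equation*}
In other words, the one near wave that survives in Eq.~\eqref{eq:shift} can be canceled at the sites only by far waves.

In both cases $|p|<R$. We have $|\bk_3\cdot\nh-p|\le2R$, and $|\bk_j\cdot\nh-p|\le2|\bk_j|$ for far waves. Equation~\eqref{eq:shift} then yields
\begin{equation*}
\Big|\sum_j(\bk_j\cdot\nh)\bF_j\Big|\le9R\,|\bF_{\rm tot}|+10\sum_{\rm far}|\bk_j||\bF_j| .
\end{equation*}
Since $|\bF_j|=\sqrt2|\bk_j|\ee^{-|\bk_j|h}|V_j|$, Eq.~\eqref{eq:hyp} holds with
\begin{equation*}
B^2=200\sup_{\bm q}\sum_{\rm far}|\bk_j|^4\ee^{-2|\bk_j|h}\le C\ee^{-2Rh}.
\end{equation*}
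This proves $\lambda\le CU\ee^{-Rh}$.

For a lattice-periodic pattern, the null condition reads $\sum_{\bG}\bF_{\bG}=0$. Hence
\begin{equation*}
H\hat{\bm z}=-\sum_{\bG}|\bG|\bF_{\bG}=-\sum_{\bG}(|\bG|-|\bb_1|)\bF_{\bG},
\end{equation*}
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:per1}
\lambda^2\le\frac{U^2}2\sum_{\bG}|\bG|^2(|\bG|-|\bb_1|)^2\ee^{-2|\bG|h}.
\end{equation}
The shortest nonzero reciprocal vectors drop out. For square and triangular lattices, the next ones have length $2R$. This completes the proof of Theorem~\ref{th:one}. \qed

For the triangular lattice at $h=s$, Eq.~\eqref{eq:per1} gives $\lambda\le4.2\times10^{-4}\,U/s^2$. The leading-order value for the notched stripes is more than 40 times larger.

\section{Conclusion}

In summary, the weakest secular frequency of a Bravais lattice of RF nulls can decay as slowly as $\ee^{-|\bb_2|h/2}$ between two chips and $\ee^{-|\bb_1+\bb_2|h/2}$ above one, and no smaller decay rate is possible. Both rates are reached with one RF source and two kinds of electrode. For square and triangular lattices, they are half the rates open to lattice-periodic designs. In the limit of large $h/s$, this means twice the ratio of height to spacing, and so four times the density and eight times the coupling at a given height. Because $|\bb_1||\bb_2|\ge4\pi^2/\mathcal A$, the square lattice has the smallest rate at a given density in both geometries.

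Several questions remain open. We have not found the exact optimal prefactor. For rectangular lattices above one chip, our layout is separated from the bound by a factor of order $(h/s)^4$, has unequal site frequencies, and is mainly of theoretical interest. We have also not excluded additional nulls away from the sites. The bounds concern RF confinement at field nulls, and do not apply to Penning arrays \cite{Jain} or to crystals that tolerate micromotion.

A practical device will need a finite pattern with a border of unloaded sites, together with static electrodes to compensate stray fields and the Coulomb forces at its edge. The other ingredients appear in the work reviewed by Eltony et al.~\cite{Eltony}. Multilayer CMOS wiring can feed the squares of a checkerboard, and transparent electrodes can give optical access through the second chip, as Krauth et al.~\cite{Krauth} also noted. A square array between two offset checkerboards would be the most direct test of these predictions.

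\end{document}
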